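\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbf R}}
\newcommand{\ii}{{\bf i}}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\dr}{\partial_{|x|}}
\newcommand{\nf}{\|f\|_{\dot H^{\frac12}_V}^2}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Vega--Visciglia identities]
{A proof of the Vega--Visciglia identities without wave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be the solution to
$$\ii\partial_t u-\Delta u+V(x)u=0,\qquad u(0)=f,\qquad (t,x)\in\R\times\R^n.$$
For a class of short--range potentials $V\geq 0$, Vega and Visciglia used
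asymptotic completeness to obtain a family of identities between space--time
integrals of $u$ and the $\dot H^{1/2}_V$ norm of $f$. We give a short proof in
which scattering theory is replaced by an elementary comparison of the
resolvents of $-\Delta+V$ and $|x|^2/4t^2$. It applies to every bounded
$V\geq0$ that is $o(1/|x|)$ at infinity, with no condition on the radial
derivative.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{cau}
\ii\partial_t u-\Delta u+V(x)u=0,\qquad u(0)=f,\qquad (t,x)\in\R\times\R^n,
\end{equation}
where the potential satisfies
\begin{equation}\label{V}
V\in L^\infty(\R^n),\qquad V\geq 0,\qquad \lim_{|x|\to\infty}|x|V(x)=0.
\end{equation}
The operator $H=-\Delta+V$ is self--adjoint and nonnegative, with domain $H^2_x$
and form domain $H^1_x$, and the solution to \eqref{cau} is $u(t)=e^{\ii tH}f$.
If $f\in H^1_x$, then $u$ is continuous with values in $H^1_x$, and both
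$\|u(t)\|_{L^2_x}$ and the energy
$$E=\int\big(|\nabla u(t)|^2+V|u(t)|^2\big)\,dx$$
are independent of $t$. Hence
\begin{equation}\label{H1}
\|u(t)\|_{H^1_x}\leq C\|f\|_{H^1_x}\qquad\forall t\in\R.
\end{equation}
The perturbed Sobolev norm of order $\frac12$ is
$\|f\|_{\dot H^{1/2}_V}=\|H^{1/4}f\|_{L^2_x}$.

We shall prove the following result.

\begin{thm}\label{main}
Let $u$ solve \eqref{cau}, where $n\geq1$, $f\in H^1_x$ and $V$ satisfies
\eqref{V}. Let $\psi$ be a real radial function such that
\begin{equation}\label{psi}
\nabla\psi,\ D^2\psi,\ \Delta^2\psi\in L^\infty(\R^n),
\end{equation}
and suppose that $\psi'(\infty)=\lim_{|x|\to\infty}\dr\psi$ exists. Then
\begin{equation}\label{id}
\lim_{T\to\infty}\int_{-T}^T\!\int\Big[\nabla\bar u\,D^2\psi\,\nabla u
-\big(\Delta^2\psi+2\,\dr V\,\dr\psi\big)\frac{|u|^2}4\Big]dx\,dt
=\psi'(\infty)\nf .
\end{equation}
\end{thm}

Since $V$ need not be differentiable, the term containing $\dr V$ is read in the
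weak sense:
\begin{equation}\label{weak}
\int\dr V\,\dr\psi\,|u|^2\,dx=-\int V\dv\big(|u|^2\nabla\psi\big)\,dx.
\end{equation}
The appendix checks that this agrees with the ordinary integral.

Theorem \ref{main} contains the main theorem of Vega and Visciglia
\cite[Theorem 1.1]{VV3}, from which they derive their lower bounds for the local
smoothing estimate. They assume that $f\in C^\infty_0(\R^n)$, that
$0\leq V\leq C(1+|x|)^{-1-\epsilon}$, and that
\begin{equation}\label{extra}
\dr V\leq0\qquad\hbox{or}\qquad\lim_{|x|\to\infty}|x|\dr V=0.
\end{equation}
For $V\equiv0$ the identities go back to \cite{LP} and \cite{VV}.

\begin{remark}
The arXiv version of \cite{VV3} prints $4\,\dr V\,\dr\psi$ where \eqref{id} has
$2\,\dr V\,\dr\psi$. This is a slip in the finite--time multiplier identity,
which we recompute in lemma \ref{virial}. The two formulas cannot both hold: for
$V=\xx^{-2}$, $\psi=\xx$ and $f\neq0$, their integrands differ by a nonzero
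function of constant sign.
\end{remark}

The difficulty in \eqref{id} is to find the limit of
$\im\int\bar u\,\nabla u\cdot\nabla\psi\,dx$ as $t\to\pm\infty$. In \cite{VV3}
this is done by combining the existence and completeness of the wave operators
(see \cite{A}), their intertwining property, the asymptotic formula for free
waves and the pseudoconformal law. Of these we keep only the last. It shows that
$\ii\nabla$ acts on $u(t)$ asymptotically as multiplication by $x/2t$. One
integration by parts then replaces the resolvent of $H$ by that of
$|x|^2/4t^2$, and an integral over the resolvent parameter replaces $\sqrt H$ by
$|x|/2|t|$. The solution is never compared with a free wave.

\begin{remark}
Apart from basic functional analysis, we quote two textbook results: Kato's
theorem on positive eigenvalues and the RAGE theorem. They give the absence of
bound states and local decay in time average. Both properties are also contained
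in the much stronger statement used in \cite{VV3}, that every $L^2$ solution
scatters. See also remark \ref{needed}.
\end{remark}

\begin{remark}
Several ingredients have a long history. Lemma \ref{virial} is the Morawetz
multiplier computation, in the form used in \cite{BRV} and \cite{VV}. Lemma
\ref{pseudo} combines the pseudoconformal law of Ginibre and Velo \cite{GV} with
the RAGE theorem, as is done under \eqref{extra} in \cite[Lemma 2.2 and
Appendix]{VV3}. Keeping the derivative off $V$, as in \eqref{weak}, is a standard
device of commutator methods. The principle behind lemma \ref{moment}, that
$|x|^2/4t^2$ tends to $H$ in the resolvent sense along scattering states, is due
to Enss \cite{E}; see also \cite{SM} and \cite{DG}. What we contribute is a
direct derivation of the case we need, and the observation that it suffices for
\eqref{id}.
\end{remark}

Section \ref{asym} contains the analysis for large times, and section
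\ref{proof} deduces theorem \ref{main}. The appendix, which the proof does not
use, discusses \eqref{weak}.

\medskip

\noindent{\bf Notations.}
For scalar or vector valued functions we set $(v,w)=\int\bar v\cdot w\,dx$ and
$\|v\|^2=(v,v)$. We write $L^2_x$, $H^1_x$, $H^2_x$ for the usual spaces on
$\R^n$, $D^2\psi$ for the Hessian matrix, and $\xx=\sqrt{1+|x|^2}$. Throughout,
$$P=\ii\nabla,\qquad q=\frac x{2t}.$$
For $\psi$ real satisfying \eqref{psi} we use two quadratic forms, both
continuous on $H^1_x$:
\begin{align*}
M_\psi(v)&=\re\,(v\nabla\psi,Pv)=-\im\int\bar v\,\nabla v\cdot\nabla\psi\,dx,\\
Q_\psi(v)&=\int\Big[\nabla\bar v\,D^2\psi\,\nabla v-\frac14\Delta^2\psi\,|v|^2
+\frac12V\dv\big(|v|^2\nabla\psi\big)\Big]dx.
\end{align*}
Thus the inner integral in \eqref{id} is $Q_\psi(u(t))$.

\section{Virial identities and asymptotic behaviour of solutions}\label{asym}

We begin with the two quoted results.

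\smallskip

{\em Kato's theorem} (\cite{K}, \cite[Theorem XIII.58]{RS4}). If $V$ is real and
bounded and $|x|V(x)\to0$ as $|x|\to\infty$, then $-\Delta+V$ has no positive
eigenvalue.

\smallskip

{\em The RAGE theorem} (\cite[Theorem XI.115]{RS3}). Let $H$ be self--adjoint
without eigenvalues, and let $K$ be bounded with $K(H+\ii)^{-1}$ compact. Then
$\frac1T\int_{-T}^T\|Ke^{\ii tH}f\|^2dt\to0$ as $T\to\infty$, for every $f$ in
the domain of $H$.

\smallskip

Assume \eqref{V}. Since $(v,Hv)\geq\|\nabla v\|^2>0$ for $v\neq0$, Kato's theorem
shows that $H$ has no eigenvalues at all. The function $\xx V$ is bounded and
vanishes at infinity, so multiplication by it is compact from $H^2_x$ to
$L^2_x$. The RAGE theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{rage}
\lim_{T\to\infty}\frac1T\int_{-T}^T\|\xx Vu(t)\|\,dt=0\qquad\forall f\in H^2_x.
\end{equation}

The aim of this section is the following proposition.

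\begin{prop}\label{flux}
Under the assumptions of theorem \ref{main},
\begin{equation}\label{limM}
\lim_{t\to\pm\infty}M_\psi(u(t))=\pm\,\psi'(\infty)\nf .
\end{equation}
\end{prop}

Its proof uses three lemmas. In all of them $u$ solves \eqref{cau} and $V$
satisfies \eqref{V}.

\begin{lem}\label{virial}
Let $f\in H^1_x$, and let $\psi$ be real and satisfy \eqref{psi}. Then
\begin{equation}\label{vir}
\frac d{dt}M_\psi(u)=2Q_\psi(u).
\end{equation}
If $\psi$ is also bounded, then $\frac d{dt}\int\psi|u|^2dx=2M_\psi(u)$.
\end{lem}

\begin{proof}
By \eqref{H1}, the time--integrated identities are stable under $H^1_x$ limits
of the data. So we may assume $f\in H^2_x$, in which case $u$ is continuous in
$H^2_x$ and $\partial_tu=\ii Hu$ in $L^2_x$. For bounded $\psi$,
$$\frac d{dt}\int\psi|u|^2dx=2\re\,(\psi u,\ii Hu)
=2\re\,(\nabla(\psi u),Pu)=2M_\psi(u).$$

The operator $Y=\nabla\psi\cdot\nabla+\frac12\Delta\psi$ is bounded from $H^1_x$
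to $L^2_x$ and skew--symmetric, and $M_\psi(v)=(v,\ii Yv)$. Therefore
$$\frac d{dt}M_\psi(u)=2\re\,(\partial_tu,\ii Yu)=2\re\,(Hu,Yu).$$
For $v\in C_0^\infty(\R^n)$ we have
\begin{align*}
\re\,(-\Delta v,\nabla\psi\cdot\nabla v)
&=\int\Big[\nabla\bar v\,D^2\psi\,\nabla v-\frac12\Delta\psi\,|\nabla v|^2\Big]dx,\\
\re\,(-\Delta v,\tfrac12\Delta\psi\,v)
&=\frac12\int\Delta\psi\,\Big[|\nabla v|^2-\frac12\Delta|v|^2\Big]dx,\\
\re\,(Vv,Yv)&=\frac12\int V\dv\big(|v|^2\nabla\psi\big)\,dx.
\end{align*}
Adding these gives $\re\,(Hv,Yv)=Q_\psi(v)$, which extends to $v\in H^2_x$ by
density.
\end{proof}

\begin{lem}\label{pseudo}
If $f\in C^\infty_0(\R^n)$, then $xu(t)\in L^2_x$ for all $t$, and
\begin{equation}\label{pq}
\lim_{|t|\to\infty}\Big(\|Pu-qu\|^2+\int V|u|^2dx\Big)=0.
\end{equation}
\end{lem}

\begin{proof}
We apply lemma \ref{virial} to $\psi_\delta=|x|^2/(1+\delta|x|^2)$ and let
$\delta\downarrow0$. These functions increase to $|x|^2$, their derivatives
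converge pointwise, and
$$|\nabla\psi_\delta|\leq2|x|,\qquad|D^2\psi_\delta|\leq C,\qquad
|\Delta^2\psi_\delta|\leq C\delta.$$
Since $|x|V$ is bounded, $Q_{\psi_\delta}(u(s))$ is bounded uniformly in $\delta$
and $s$. It converges to $2E+\rho(s)$, where
$$\rho(s)=\int V\big[(n-2)|u(s)|^2+2\re\big(\bar u(s)\,x\cdot\nabla u(s)\big)\big]dx.$$
Set $M_0=2\re\,(xf,Pf)$. Integrating the identities of lemma \ref{virial} and
passing to the limit, we find
\begin{align*}
\|xu(t)\|^2&=\|xf\|^2+2tM_0+4\int_0^t(t-s)\big(2E+\rho(s)\big)ds,\\
2\re\,(xu(t),Pu(t))&=M_0+2\int_0^t\big(2E+\rho(s)\big)ds.
\end{align*}
The first line uses monotone convergence and shows that $xu(t)\in L^2_x$; the
second then follows by dominated convergence. Consequently
$$\|Pu-qu\|^2+\int V|u|^2dx
=E-\frac{\re\,(xu,Pu)}t+\frac{\|xu\|^2}{4t^2}
=\frac{\|xf\|^2}{4t^2}-\frac1{t^2}\int_0^ts\rho(s)\,ds.$$
By \eqref{H1} we have $|\rho(s)|\leq C\|f\|_{H^1_x}\|\xx Vu(s)\|$, so the right
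side tends to zero by \eqref{rage}.
\end{proof}

The next lemma is the step that replaces scattering theory.

\begin{lem}\label{moment}
If $f\in C^\infty_0(\R^n)$, then
\begin{equation}\label{mom}
\lim_{|t|\to\infty}\int|q|\,|u|^2dx=\nf .
\end{equation}
\end{lem}

\begin{proof}
We write $v_1\approx v_2$ when $\|v_1(t)-v_2(t)\|\to0$ as $|t|\to\infty$.

\smallskip
{\em Comparison of the resolvents}
\smallskip

\noindent If $b\in C^1(\R^n)$ is bounded and has bounded gradient, then by
\eqref{pq}
$$P\big(b(q)u\big)=b(q)Pu+\frac{\ii}{2t}(\nabla b)(q)\,u\approx q\,b(q)u.$$
Fix $a>0$ and let $m=(|q|^2+a^2)^{-1}$. The choices $b(q)=m$ and $b(q)=q_jm$ give
the first two of the relations
$$P(mu)\approx qmu,\qquad P\cdot(qmu)\approx|q|^2mu,\qquad Vmu\approx0,$$
and the third is immediate from \eqref{pq}. The function
$w=(H+a^2)^{-1}u=e^{\ii tH}(H+a^2)^{-1}f$ is bounded in $H^1_x$ by \eqref{H1}.
Since $u=(H+a^2)w$, we get
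\begin{align*}
(u,mu)&=\big(Pw,P(mu)\big)+\big(w,(V+a^2)mu\big)\\
&=(Pw,qmu)+(w,a^2mu)+o(1)\\
&=\big(w,(|q|^2+a^2)mu\big)+o(1)=(w,u)+o(1).
\end{align*}
But $(w,u)=(f,(H+a^2)^{-1}f)$ does not depend on $t$. Multiplying by $a^2$ and
subtracting from $\|u\|^2=\|f\|^2$, we obtain
\begin{equation}\label{res}
\lim_{|t|\to\infty}\int\frac{|q|^2}{|q|^2+a^2}\,|u|^2dx
=\Big(f,\frac H{H+a^2}f\Big)\qquad\forall a>0.
\end{equation}

\smallskip
{\em Integration in $a$}
\smallskip

\noindent The integral in \eqref{res} is at most
$\min\{\|f\|^2,a^{-2}\|qu\|^2\}$, and $\|qu\|$ is bounded for large $|t|$ by
\eqref{pq} and \eqref{H1}. By dominated convergence we may integrate \eqref{res}
over $0<a<\infty$. The formula
$$\frac2\pi\int_0^\infty\frac\lambda{\lambda+a^2}\,da=\sqrt\lambda,\qquad\lambda\geq0,$$
used with $\lambda=|q|^2$ on the left and with the spectral theorem for $H$ on
the right, gives \eqref{mom}.
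\end{proof}

\begin{proof}[Proof of proposition \ref{flux}]
By \eqref{H1}, $M_\psi(u(t))$ depends continuously on $f\in H^1_x$, uniformly in
$t$. The right side of \eqref{limM} is also continuous on $H^1_x$. Hence we may
assume $f\in C^\infty_0(\R^n)$. By \eqref{pq}, as $t\to\pm\infty$,
$$M_\psi(u)=\re\,(u\nabla\psi,qu)+o(1)=\pm\int\dr\psi\,|q|\,|u|^2dx+o(1).$$
Given $\epsilon>0$, choose $R$ such that $|\dr\psi-\psi'(\infty)|\leq\epsilon$ for
$|x|>R$. Then
$$\int\big|\dr\psi-\psi'(\infty)\big|\,|q|\,|u|^2dx
\leq\frac R{|t|}\|\nabla\psi\|_{L^\infty}\|f\|^2+\epsilon\int|q|\,|u|^2dx.$$
Since $\epsilon$ is arbitrary, \eqref{limM} follows from \eqref{mom}.
\end{proof}

\section{Proof of theorem \ref{main} and some remarks}\label{proof}

\begin{proof}[Proof of theorem \ref{main}]
By \eqref{vir},
\begin{equation}\label{strip}
\int_{-T}^TQ_\psi(u(t))\,dt=\frac12\big[M_\psi(u(T))-M_\psi(u(-T))\big].
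\end{equation}
By proposition \ref{flux} the right side tends to $\psi'(\infty)\nf$ as
$T\to\infty$.
\end{proof}

\begin{remark}\label{needed}
The absence of eigenvalues is necessary for \eqref{id}. Indeed, by \eqref{H1}
and \eqref{strip}, the identity for $f\in C^\infty_0(\R^n)$ implies the identity
for $f\in H^1_x$. If $f$ were an eigenfunction, $M_\psi(u(t))$ would be constant
and the left side of \eqref{id} would vanish, whereas the right side is positive
for $\psi=\xx$.
\end{remark}

\begin{remark}
The proof also applies to long--range potentials. Suppose that $0\leq V\in C^1$,
that $V$ and $x\cdot\nabla V$ vanish at infinity, and that $H$ has no
eigenvalues. Only lemma \ref{pseudo} changes. There one writes the potential term
of $Q_{\psi_\delta}$ as $-\frac12\int\nabla V\cdot\nabla\psi_\delta|u|^2dx$, finds
$\rho=-\int(2V+x\cdot\nabla V)|u|^2dx$, and applies the RAGE theorem with
$K=2V+x\cdot\nabla V$. Thus \eqref{id} holds for $V=\xx^{-\alpha}$ with any
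$\alpha>0$, where eigenvalues are excluded by the virial theorem. This includes
Coulomb tails, for which the ordinary wave operators do not exist \cite{D}.
\end{remark}

\section{Appendix}

We verify that \eqref{weak} is consistent with the classical meaning of its left
side, in particular under \eqref{extra}.

\begin{prop}
Let $V$ and $\psi$ be as in theorem \ref{main}, and let $v\in H^1_x$. Suppose
that $r\mapsto V(r\omega)$ is locally absolutely continuous on $(0,\infty)$ for
almost every unit vector $\omega$. If $\dr V\,\dr\psi\,|v|^2$ is integrable, then
\eqref{weak} holds for $v$. Integrability is automatic if $\dr V\leq0$, or if
$\dr V$ is bounded (for instance if $V\in C^1$ and $|x|\dr V\to0$).
\end{prop}

\begin{proof}
Since $\nabla\psi$ is odd, bounded and Lipschitz, $|\dr\psi|\leq C|x|/\xx$. For
almost every $\omega$ the function
$F(r)=r^{n-1}(V\,\dr\psi\,|v|^2)(r\omega)$ is locally absolutely continuous, with
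$$F'(r)=r^{n-1}\big[\dr V\,\dr\psi\,|v|^2+V\dv(|v|^2\nabla\psi)\big](r\omega),$$
and $F(r)/r$ is integrable on $(0,\infty)$. So $F$ tends to zero along some
sequence $r\to0$ and along some sequence $r\to\infty$. Integrating $F'$ between
these sequences, and then in $\omega$, gives \eqref{weak}.

If $\dr V$ is bounded, integrability is clear. If $\dr V\leq0$, we first take
$\psi=\xx$. The first term in $F'$ then has a sign, so the same computation and
monotone convergence give
$$\int|\dr V|\frac{|x|}{\xx}|v|^2dx=\int V\dv\big(|v|^2\nabla\xx\big)\,dx
\leq C\|v\|_{H^1_x}^2.$$
The bound $|\dr\psi|\leq C|x|/\xx$ then covers general $\psi$.
\end{proof}

\end{document}
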